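\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defin}[thm]{Definition}

\title{\bf Noncrossing Matchings in Multicolored\\ Convex Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
How many points in convex position force $k$ pairwise disjoint segments of the same color in every $t$-coloring of the segments between them? We show that the answer is $(4/3+o(1))tk$ if $t\to\infty$ and $t=o(k)$. This settles asymptotically the convex case of a problem going back to K\'arolyi, Pach, and T\'oth (1997), where the constant was known to lie between $6/5$ and $3/2$. We also show that the constant drops to $8/7, 16/15,\ldots$ as $t$ grows past $k,k^2,\ldots$
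\end{abstract}

\section{Introduction}\label{intro}

Matchings are among the very few graphs whose Ramsey numbers are known for any number of colors. Color the edges of $K_n$ with $t$ colors, and let $\nu_i$ be the size of a largest matching of color $i$. The theorem of Cockayne and Lorimer~\cite{CL75} states that
\begin{equation}\label{eq:CL}
n\le \nu_1+\cdots+\nu_t+\max_i\nu_i+1,
\end{equation}
and this is sharp. In particular, exactly $(t+1)(k-1)+2$ vertices are needed to force a monochromatic matching with $k$ edges.
\smallskip

The question is harder if the graph is drawn in the plane and the matching may not cross itself. A \emph{complete geometric graph} consists of a set of points in the plane, no three on a line, and all segments between them. It is \emph{convex} if the points are the vertices of a convex polygon. A \emph{plane matching} is a set of pairwise disjoint edges. Let $R(t,k)$ be the smallest $n$ such that every $t$-coloring of the edges of the complete convex geometric graph on $n$ vertices has a monochromatic plane matching with $k$ edges. Define $R_g(t,k)$ in the same way, but require this of every complete geometric graph on $n$ vertices. Clearly, $(t+1)(k-1)+2\le R(t,k)\le R_g(t,k)$.
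\smallskip

K\'arolyi, Pach, and T\'oth~\cite{KPT97} proved that $R_g(2,k)=3k-1$, so for two colors the geometry makes no difference. By splitting the colors into two groups, their results give
\[R(t,k)\le R_g(t,k)\le\lceil 3t/2\rceil(k-1)+2,\]
and they left the case of more colors open. K\'arolyi and Rosta~\cite{KR09} showed that then the geometry does matter: $R(t,k)\ge\frac65tk$ if $k$ is at least a suitable constant times $t$. See also the survey~\cite{Ka13}, and the work of Bar\'at, Gy\'arf\'as, and T\'oth~\cite{BGT24} on ordered graphs. We know of no improvement on the constants $6/5$ and $3/2$, even in convex position. The case $k=2$ was raised by Araujo et al.~\cite{ArDH05} and solved for convex position by Fabila-Monroy, Jonsson, Valtr, and Wood~\cite{FJVW18}. Their formula gives $R(t,2)=t+\sqrt{2t}+O(1)$.

Here we close the gap for convex position. Inequality (\ref{eq:CL}) holds for plane matchings with an extra factor of $4/3$, and no smaller factor will do.

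\begin{thm}\label{Thm1}
Color the edges of the complete convex geometric graph on $n\ge2$ vertices with $t$ colors, and let $\nu_i$ be the size of a largest plane matching of color $i$. Then
\[n\le\tfrac43\big(\nu_1+\cdots+\nu_t+\max_i\nu_i\big)+3.\]
Moreover, for all $k>t\ge2$,
\[\tfrac43(t-1)(k-t-1)<R(t,k)\le\tfrac43(t+1)(k-1)+4.\]
\end{thm}

Since $R_g(t,k)\ge R(t,k)$, this also improves the lower bound for arbitrary point sets.

The lower bound in Theorem~\ref{Thm1} is strong only if $t$ is small compared to $k$. It turns out that the answer itself changes each time $t$ passes a power of $k$.

\begin{thm}\label{Thm2}
Let $r\ge1$ be a fixed integer. If $t/k^{r-1}\to\infty$ and $t/k^r\to0$, then
\[R(t,k)=\Big(\frac{2^{r+1}}{2^{r+1}-1}+o(1)\Big)\,tk.\]
If $k\ge2$ and $\log t/\log k\to\infty$, then $R(t,k)=(1+o(1))\,t(k-1)$.
\end{thm}

Thus, for $t=k^\alpha$, the ratio $R(t,k)/(tk)$ tends to $4/3$ if $0<\alpha<1$, to $8/7$ if $1<\alpha<2$, to $16/15$ if $2<\alpha<3$, and so on. For integer $\alpha$ we only confine it between the two neighboring values. Our upper bounds rely on convex position, and we do not settle the following question.

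\begin{prob}\label{Pr1}
Is it true that $R_g(t,k)=(4/3+o(1))tk$ if $t\to\infty$ and $t=o(k)$?
\end{prob}

The upper bounds adapt the method by which Pach, Saghafian, and Schnider~\cite{PSS23} proved that the complete convex geometric graph on $n$ vertices cannot be split into fewer than $n-1$ plane star-forests. They replace the partition by a covering, in which the colors of an edge are tied to those of the shorter edges below it. Then they turn a color class into a star, and delete it together with its center. Our classes cannot be turned into stars exactly. Each deletion leaves some edges uncovered, and the point is that on average there are few of them.

We borrow two further standard devices. Edges are viewed as cells of a grid and classes as monotone paths, as in~\cite{FJVW18}; these paths are the queues of Heath and Rosenberg~\cite{HR92}. We also average over families of parallel chords, as in the usual proof of Kupitz's bound~\cite{Ku84} for convex geometric graphs with no $k$ disjoint edges. None of the cited results is needed in the proofs.

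Section~\ref{sec:2} contains the upper bounds, and Section~\ref{sec:3} the constructions.

\section{Covering with staircases--Proof of the upper bounds}\label{sec:2}

Number the vertices $1,\ldots,n$ in clockwise order, and write $[x,y]$ for the \emph{interval} $\{x,x+1,\ldots,y\}$, which is empty if $x>y$. In the notation $xy$ for an edge, we always have $x<y$. The edge $x'y'$ is \emph{nested} in $xy$ if $x<x'<y'<y$. Two edges are disjoint if and only if they span disjoint intervals or one is nested in the other.

Fix a coloring, and let $\kappa\ge1$ be an integer such that no monochromatic plane matching has more than $\kappa$ edges. For an interval $I$, let $\nu_i(I)$ be the size of a largest plane matching of color $i$ with all vertices in $I$, and put $F(I)=\sum_i\nu_i(I)$. The following two facts are immediate.
\begin{enumerate}[label=(\Alph*)]
\item If $I_1,\ldots,I_s$ are pairwise disjoint subintervals of $I$, then $\nu_i(I)\ge\sum_j\nu_i(I_j)$.
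\item If $xy$ has color $i$, then $\nu_i([x,y])\ge\nu_i([x+1,y-1])+1$.
\end{enumerate}

We identify the edge $xy$ with the \emph{cell} $(x,y)$ in row $x$ and column $y$. Write $(x,y)\le(x',y')$ if $x\le x'$ and $y\le y'$. A set of cells is a \emph{staircase} if any two of its cells are comparable in this order. Thus, a set of edges is a staircase if and only if none of them is nested in another. Rows and columns are stars. We replace the coloring by the following family of classes, which may overlap.

\begin{defin}
For a color $i$ and an integer $1\le\ell\le\kappa$, let $T_{i,\ell}$ be the set of all edges $xy$, of whatever color, such that
\[\nu_i([x+1,y-1])<\ell\le\nu_i([x,y]).\]
\end{defin}

\begin{obs}\label{obs:levels}
The sets $T_{i,\ell}$ are staircases, and they cover all edges. In each column, the cells of $T_{i,\ell}$ occupy consecutive rows, and in each row they occupy consecutive columns.
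\end{obs}

\begin{proof}
By (B), an edge $xy$ of color $i$ belongs to $T_{i,\ell}$ for $\ell=\nu_i([x,y])$. If $x'y'\in T_{i,\ell}$ is nested in $xy$, then $\nu_i([x+1,y-1])\ge\nu_i([x',y'])\ge\ell$, so $xy\notin T_{i,\ell}$. If $xy,x''y\in T_{i,\ell}$ and $x<x'<x''$, then
\[\nu_i([x'+1,y-1])\le\nu_i([x+1,y-1])<\ell\le\nu_i([x'',y])\le\nu_i([x',y]),\]
so $x'y\in T_{i,\ell}$. The statement on rows is symmetric. \qed
\end{proof}

For a staircase $T$ in a rectangular grid, let $v(T)$ be the number of its cells minus the number of columns that it meets. Let $u(T)$ be the number of its cells minus the number of rows that it meets. A row has $v=0$, and a column has $u=0$. The next lemma says that a staircase with small $v$ or $u$ can be deleted almost as if it were a star.

\begin{lem}\label{lem:grid}
Let $0\le h\le q$. Suppose that a $q\times q$ grid is covered by $2h+g$ staircases, some of which may be empty. Call $h$ of them \emph{horizontal} and $h$ others \emph{vertical}, and put
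\[\tau=\sum_{T\ \mathrm{horizontal}}v(T)+\sum_{T\ \mathrm{vertical}}u(T).\]
Then $g\ge q-h-\sqrt\tau$.
\end{lem}

\begin{proof}
Let $T$ be a horizontal staircase. For each column $y$, let $d(y)$ be the last row in which $T$ has a cell in one of the columns up to $y$. If there is no such cell, let $d(y)$ be the first row. The function $d$ is nondecreasing, and $(d(y),y)\in T$ whenever $T$ meets column $y$. We perform two steps.
\smallskip

\noindent\textsc{Step 1}: From each column $y$, delete the cell $(d(y),y)$, and move every cell $(x,y)$ with $x>d(y)$ to $(x-1,y)$. The grid loses one row.
\smallskip

\noindent\textsc{Step 2}: Discard $T$. It has $v(T)$ cells left, so at most $v(T)$ cells become uncovered.
\smallskip

We claim that all other staircases remain staircases, and their values of $u$ and $v$ do not increase. Consider two surviving cells $(x,y)\le(x',y')$. Suppose that the second one moves and the first one does not. Then $x<d(y)\le d(y')<x'$, so $x'-x\ge2$. It follows that in all cases the two cells keep their order, and that if they were in different rows, they remain in different rows. Columns do not change. This proves the claim.

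Remove all horizontal staircases in this way. Then remove all vertical ones, with the roles of rows and columns exchanged. We obtain a $p\times p$ grid, $p=q-h$, in which all but at most $\tau$ cells are covered by $g$ staircases. The diagonals $x+y=\mathrm{const}$ of this grid have $1,2,\ldots,p,\ldots,2,1$ cells, and a staircase contains at most one cell of each. If $g<p$, the number of uncovered cells is therefore at least
\[1+2+\cdots+(p-g)+\cdots+2+1=(p-g)^2.\]
Hence $p-g\le\sqrt\tau$. \qed
\end{proof}

We can now pass from short intervals to long ones.

\begin{lem}\label{lem:step}
Let $M,q\ge1$ and $0\le h\le q$ be integers, and suppose that $F(I)\ge h$ for every interval $I$ with $q$ vertices. Let $J$ be an interval with $Mq$ vertices. Then there are nonnegative integers $\tau_{ab}$, $1\le a<b\le M$, such that
\[\sum_{a<b}\tau_{ab}\le Mh(q-1)\kappa\qquad\text{and}\qquad
F(J)\ge\frac{(M-1)(q+h)}2-\frac1M\sum_{a<b}\sqrt{\tau_{ab}}.\]
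\end{lem}

\begin{proof}
Divide $J$ into consecutive intervals $B_1,\ldots,B_M$ with $q$ vertices each, called \emph{blocks}. Write $J_{a,b}=B_a\cup\cdots\cup B_b$, which is empty if $a>b$. For $a<b$, put
\[\delta_{ab}=F(J_{a,b})-F(J_{a+1,b-1}).\]
Fix $1\le s\le M$. The sum of $\delta_{ab}$ over the pairs with $a+b=s$ telescopes, and it is at most $F(J_{1,s-1})$. In the same way, the sum over the pairs with $a+b=M+s$ is at most $F(J_{s,M})$. By (A), these two sums add up to at most $F(J)$. Every pair $a<b$ occurs for exactly one $s$, so
\begin{equation}\label{eq:average}
\sum_{a<b}\delta_{ab}\le M\cdot F(J).
\end{equation}

For every block $B$, choose integers $0\le h_i(B)\le\nu_i(B)$ with $\sum_ih_i(B)=h$. We say that $B$ \emph{owns} color $i$ if $h_i(B)>0$. A block owns at most $h$ colors.

Fix $a<b$, and consider the $q\times q$ grid $B_a\times B_b$. For each of its cells $(x,y)$, we have $J_{a+1,b-1}\subseteq[x+1,y-1]$ and $[x,y]\subseteq J_{a,b}$. By Observation~\ref{obs:levels}, the grid is therefore covered by the restrictions of those $T_{i,\ell}$ for which
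\[\nu_i(J_{a+1,b-1})<\ell\le\nu_i(J_{a,b}).\]
There are $\delta_{ab}$ such pairs $(i,\ell)$. By (A), at least $\nu_i(B_a)+\nu_i(B_b)$ of them have first entry $i$. So, for every $i$, we can call $h_i(B_a)$ of the corresponding staircases horizontal, and $h_i(B_b)$ others vertical. Let $\tau_{ab}$ be the resulting value of $\tau$ in Lemma~\ref{lem:grid}. That lemma gives
\[\delta_{ab}\ge 2h+\big(q-h-\sqrt{\tau_{ab}}\big)=q+h-\sqrt{\tau_{ab}}.\]
Together with (\ref{eq:average}), this proves the inequality for $F(J)$.
\smallskip

It remains to bound the sum of the $\tau_{ab}$. By the last part of Observation~\ref{obs:levels}, the value of $v$ for the restriction of $T_{i,\ell}$ to a grid is the number of pairs of cells $(x,y),(x+1,y)$ in this restriction. Similarly, $u$ is the number of pairs $(w,x),(w,x+1)$. In both cases, if the pair contributes to some $\tau_{ab}$, then $x$ and $x+1$ lie in a common block that owns $i$.

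There are at most $Mh(q-1)$ ways to choose such $x$ and $i$. Fix one of them. For a given $\ell$, there is at most one column $y$ with $(x,y),(x+1,y)\in T_{i,\ell}$, because $T_{i,\ell}$ is a staircase. If there is one, then $\ell\le\nu_i([x+1,n])$. Likewise, there is at most one row $w$ with $(w,x),(w,x+1)\in T_{i,\ell}$, and if there is one, then $\ell\le\nu_i([1,x])$. Hence the total contribution of $x$ and $i$ is at most
\[\nu_i([1,x])+\nu_i([x+1,n])\le\kappa,\]
where we used (A). This completes the proof of Lemma~\ref{lem:step}. \qed
\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{Thm1}]
Let $\kappa=\max_i\nu_i$. Every interval with two vertices contains an edge, so we can apply Lemma~\ref{lem:step} with $q=2$, $h=1$, and $M=\lfloor n/2\rfloor$. Since $\sqrt\tau\le\tau$ for every nonnegative integer $\tau$, we get
\[\nu_1+\cdots+\nu_t\ge\tfrac32(M-1)-\kappa.\]
Thus, $n\le2M+1\le\frac43(\nu_1+\cdots+\nu_t+\kappa)+3$. If $\nu_i\le k-1$ for every $i$, then $n\le\frac43(t+1)(k-1)+3$, which gives the bound on $R(t,k)$. \qed
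\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{Thm2}]
Consider a $t$-coloring on $n$ vertices with no monochromatic plane matching of size $k$. Fix integers $r\ge1$ and $C\ge100$, and set $\kappa=k-1$ and $M=C\kappa$. We show that
\begin{equation}\label{eq:upper}
n\le\frac{t\kappa}{1-2^{-r-1}-4/\sqrt C}+2(C\kappa)^r.
\end{equation}
We may assume that $n\ge2M^r$. For $0\le j\le r$, let $\alpha_j$ be the largest number not exceeding $1$ such that $F(I)\ge\alpha_j|I|$ for every interval $I$ with $2M^j$ vertices. We have $\alpha_0=1/2$.

For $j<r$, apply Lemma~\ref{lem:step} with $q=2M^j$ and $h=\alpha_jq$, which is an integer. By the Cauchy--Schwarz inequality,
\[\sum_{a<b}\sqrt{\tau_{ab}}\le\sqrt{M^2\cdot Mq^2\kappa}=\frac{M^2q}{\sqrt C}.\]
Therefore,
\[\alpha_{j+1}\ge\frac{1+\alpha_j}2-\frac1M-\frac1{\sqrt C}\ge\frac{1+\alpha_j}2-\frac2{\sqrt C},\]
and by induction $\alpha_r\ge1-2^{-r-1}-4/\sqrt C$. All but fewer than $2M^r$ vertices can be divided into intervals of size $2M^r$. By (A), we obtain $t\kappa\ge F([1,n])\ge\alpha_r(n-2M^r)$, which proves (\ref{eq:upper}).

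If $t/k^{r-1}\to\infty$, the last term of (\ref{eq:upper}) is $o(t\kappa)$. As $C$ can be arbitrarily large, the first upper bound follows. If $\log t/\log k\to\infty$, then $t/k^{r-1}\to\infty$ for every fixed $r$, so $r$ can be taken arbitrarily large as well. This gives the second upper bound. \qed
\end{proof}

\section{Blocks and holes--Proof of the lower bounds}\label{sec:3}

Throughout this section, $\kappa=k-1$, and the vertices are numbered as before. A subgraph is \emph{admissible} if it has no plane matching with more than $\kappa$ edges. To prove that $R(t,k)>n$, it is enough to cover all edges on $n$ vertices by $t$ admissible subgraphs. Adding a star to a graph increases the size of a largest plane matching by at most one. In particular, a union of $\kappa$ stars is admissible. Consequently, $R(t,k)>t\kappa$, which is the lower bound in the second part of Theorem~\ref{Thm2}.

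To do better, we classify the edges by their lengths. Given a set $S$ of vertices, the \emph{$S$-length} of an edge $xy$ is $|S\cap[x,y]|$.

\begin{lem}\label{lem:gadget}
Let $S$ be a set of vertices, and let $q\ge2$ be even. There are $q/2$ subgraphs, none of which has a plane matching with more than $\lfloor|S|/q\rfloor$ edges, that together cover
\begin{enumerate}[label=(\roman*)]
\item every edge with both endpoints in $S$ whose $S$-length is at least $q$, and
\item every edge with exactly one endpoint in $S$ whose $S$-length is even and at least $q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in\{0,2,\ldots,q-2\}$, put $\varphi_s(m)=\max\{0,\lfloor(m-s)/q\rfloor\}$. This function is nondecreasing, and it satisfies $\varphi_s(m)+\varphi_s(m')\le\varphi_s(m+m')$ for $m,m'\ge0$. Let $G_s$ consist of all edges $xy$ with
\[\varphi_s(|S\cap[x,y]|)>\varphi_s(|S\cap[x+1,y-1]|).\]

We claim that a plane matching of $G_s$ with all vertices in an interval $I$ has at most $\varphi_s(|S\cap I|)$ edges. We use induction on the number of edges. Those edges of the matching that are not nested in any other span pairwise disjoint subintervals of $I$. If $xy$ is one of them, then $xy$ and the edges nested in it number at most
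\[1+\varphi_s(|S\cap[x+1,y-1]|)\le\varphi_s(|S\cap[x,y]|).\]
Summing over these edges $xy$ proves the claim. Note that $\varphi_s(|S|)\le\lfloor|S|/q\rfloor$.

Now consider an edge of $S$-length $m\ge q$. Choose $s$ so that $m-s$ is congruent to $0$ or $1$ modulo $q$. Since $m-s\ge2$, we have $m-s\ge q$. Hence $\varphi_s(m)>\varphi_s(m-2)$, which proves (i). If $m$ is even, then $q$ divides $m-s$, so $\varphi_s(m)>\varphi_s(m-1)$. This proves (ii). \qed
\end{proof}

For $q=2$, we obtain the following special case.

\begin{obs}\label{obs:block}
Let $B$ be an interval with $2a+1$ vertices. There is a subgraph with no plane matching of more than $a$ edges that contains all edges within $B$, and all edges incident to the $2$nd, $4$th, \ldots, $(2a)$th vertex of $B$.
\end{obs}

Indeed, an edge from the $p$th vertex of $B$ to a vertex outside $B$ has $B$-length $p$ or $2a+2-p$. We call the other $a+1$ vertices of $B$ its \emph{holes}.

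\begin{proof}[of the lower bound in Theorem~\ref{Thm1}]
Put $b=\lfloor2t/3\rfloor$ and $q=2(t-b)=2\lceil t/3\rceil$. Since $t\ge2$, we have $b\le q\le t$. Let $a=\kappa-q\ge k-t-1\ge0$. Take $n=b(2a+1)$ vertices, and divide them into $b$ intervals with $2a+1$ vertices each, called blocks.

For each block, take the subgraph given by Observation~\ref{obs:block}, and add all edges incident to the last $q$ holes of the block (to all of its holes, if there are fewer). As $a+q=\kappa$, these $b$ subgraphs are admissible.

Let $S$ be the set of all holes. An edge that is still uncovered joins two holes in different blocks, and its first endpoint is not among the last $q$ holes of its block. Hence its $S$-length is at least $q$. By Lemma~\ref{lem:gadget}, all these edges are covered by $q/2=t-b$ further subgraphs. They are admissible, because $|S|/q=b(a+1)/q\le a+1\le\kappa$. Thus,
\[R(t,k)>b(2a+1)\ge\tfrac23(t-1)\cdot2(k-t-1).\]
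This completes the proof of Theorem~\ref{Thm1}. \qed
\end{proof}

For Theorem~\ref{Thm2}, we iterate this construction. By part (ii) of Lemma~\ref{lem:gadget}, each round gets rid of about half of the remaining holes.

\begin{defin}
A triple $(N,T,H)$ is \emph{feasible} if the following holds for every complete convex geometric graph and every interval $B$ of $N$ vertices in it. There are at most $H$ vertices of $B$, called \emph{holes}, and at most $T$ admissible subgraphs that cover all edges within $B$ and all edges incident to the vertices of $B$ that are not holes.
\end{defin}

By Observation~\ref{obs:block}, the triple $(2\kappa+1,1,\kappa+1)$ is feasible. If $(N,T,H)$ is feasible and $T\le t$, then $R(t,k)>N$.

\begin{lem}\label{lem:iterate}
Let $(N,T,H)$ be feasible with $H>0$, and let $b$ be a positive integer. Let $q$ be the smallest even integer with $q\ge bH/\kappa$. Then the triple
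\[\Big(bN,\ \ bT+\frac q2+\Big\lceil\frac{bq}\kappa\Big\rceil,\ \ \frac{bH}2+2q+1\Big)\]
is also feasible.
\end{lem}

\begin{proof}
Divide an interval $B$ of $bN$ vertices into $b$ blocks of size $N$. Take the subgraphs and the holes provided for each block. This uses at most $bT$ subgraphs. Next, cover all edges incident to the last $q$ holes of each block (to all of its holes, if there are fewer). This requires at most $bq$ stars, and hence at most $\lceil bq/\kappa\rceil$ admissible subgraphs.

If the blocks have no holes, we are done. Otherwise, let $S$ be the set of all holes, with the last one omitted if this is needed to make $|S|$ odd. The edges at the omitted hole have been covered by a star. Apply Lemma~\ref{lem:gadget} to $S$ and $q$. The resulting $q/2$ subgraphs are admissible, because $|S|/q\le\kappa$.

An edge within $B$ that was not covered by the earlier subgraphs joins two elements of $S$ in different blocks, and its $S$-length is at least $q$. So it is covered now, by (i). An edge from the $p$th element of $S$ to a vertex outside $B$ has $S$-length $p$ or $|S|+1-p$. If $p$ is even and $q<p\le|S|-q$, then both of these numbers are even and at least $q$, so the edge is covered by (ii). Declare the remaining elements of $S$ to be the holes of $B$. Their number is at most $(|S|+1)/2+2q$. \qed
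\end{proof}

\begin{proof}[of the lower bound in Theorem~\ref{Thm2}]
We only use that $t\to\infty$ and $t/k^r\to0$. These conditions imply $\kappa\to\infty$. Fix $0<\varepsilon<1$, put
\[n^*=\frac{(1-\varepsilon)\,t\kappa}{1-2^{-r-1}},\]
and let $b$ be the largest integer with $(2\kappa+1)b^r\le n^*$. Then $b\to\infty$ and $b=o(\kappa)$.

Start with $(N_1,T_1,H_1)=(2\kappa+1,1,\kappa+1)$, and apply Lemma~\ref{lem:iterate} $r$ times with this value of $b$. We obtain feasible triples $(N_j,T_j,H_j)$ for $1\le j\le r+1$. We claim that
\begin{equation}\label{eq:lower}
H_j=(2^{-j}+o(1))N_j\qquad\text{and}\qquad\kappa T_j=(1-2^{-j}+o(1))N_j.
\end{equation}
This is clear for $j=1$. Suppose that it holds for some $j\le r$, and let $q$ be the value used in the next step. Since $\kappa\le N_{j+1}/b=o(N_{j+1})$, we have
\[\kappa q=bH_j+O(\kappa)=(2^{-j}+o(1))N_{j+1}.\]
As $b=o(\kappa)$, it follows that $bq=o(N_{j+1})$. Hence
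\begin{align*}
H_{j+1}&=\frac{bH_j}2+O(q)=(2^{-j-1}+o(1))N_{j+1},\\
\kappa T_{j+1}&=b\kappa T_j+\frac{\kappa q}2+O(bq+\kappa)=(1-2^{-j-1}+o(1))N_{j+1},
\end{align*}
which proves (\ref{eq:lower}).

Since $b\to\infty$, we have $N_{r+1}=(2\kappa+1)b^r=(1+o(1))n^*$. By (\ref{eq:lower}), $T_{r+1}=(1-\varepsilon+o(1))t$, which is eventually at most $t$. Therefore, $R(t,k)\ge(1+o(1))n^*$. As $\varepsilon$ was arbitrary, this completes the proof of Theorem~\ref{Thm2}. \qed
\end{proof}

The upper bound in the first part of Theorem~\ref{Thm2} used only that $t/k^{r-1}\to\infty$, and the lower bound only that $t\to\infty$ and $t/k^r\to0$. So, if $k\to\infty$ and $t=\Theta(k^r)$, then
\[\frac{2^{r+2}}{2^{r+2}-1}-o(1)\le\frac{R(t,k)}{tk}\le\frac{2^{r+1}}{2^{r+1}-1}+o(1).\]
We do not know how the ratio passes from one value to the next.

\begin{prob}\label{Pr2}
Fix an integer $r\ge1$ and a real number $\lambda>0$. Does $R(t,k)/(tk)$ converge if $k\to\infty$ and $t/k^r\to\lambda$? If so, what is the limit?
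\end{prob}

\end{document}
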